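# The radius of a wild $p$-adic Böttcher coordinate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p\mid d$. We compute the radii of convergence of the Böttcher coordinates of $x^d+cx^{d+1}$ and $z^d-c$, and of their inverses, for every $c\in\mathbb C_p^\times$. This removes all further hypotheses from the theorems of Fu and Nie. We also give a sharp criterion for general germs and an exact formula for every polynomial of degree $p^e$. Finally, we classify the polynomials of degree divisible by $p$ whose Böttcher coordinate uniformizes the whole basin of infinity.

## 1. Introduction

Let $K=\mathbb C_p$, with valuation ring $\mathcal O$, residue field $\kappa$, and $|p|=1/p$. Put $\omega=p^{-1/(p-1)}$ and $D(r)=\{|x|<r\}$. Throughout, $p$ is any prime and $d$ is a positive multiple of $p$.

A convergent germ $g(x)=x^du(x)$, with $u=1+\sum_{k\ge1}u_kx^k$, has a unique Böttcher coordinate $\phi=x+\cdots$ satisfying $\phi\circ g=\phi^d$. Write $\phi=xU$ and $\psi=\phi^{-1}=xV$. Let $R(g)$ be the largest $r\le1$ such that $\phi$ converges on $D(r)$ and maps it isometrically onto itself.

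For a monic polynomial $f$ of degree $d$, take $g(x)=1/f(1/x)$ and set
$$R(f)=R(g),\qquad \Phi(z)=z/U(1/z),\qquad \Psi(w)=w/V(1/w).$$
Then $f(\Psi(w))=\Psi(w^d)$, and $\Phi,\Psi$ are inverse isometries of $\{|z|>1/R(f)\}$. Define
$$S_d(\delta)=\min_{n\ge0}\left(\frac{\omega|d|^{n+1}}{\delta}\right)^{1/d^n}\quad(\delta>0),\qquad S_d(0)=1.$$
Note that $S_d(\delta)<1$ for $\delta>0$.

### Previous results

The tame case, where $p$ does not divide the degree, goes back to Ingram [I]. In the wild case the best results I know are the following.

* DeMarco, Ghioca, Krieger, Nguyen, Tucker and Ye [D, Theorem 6.5] and Salerno and Silverman [SS] gave lower bounds, such as $R(g)\ge\omega|d|$ for $u\in\mathcal O[[x]]$. By [SS, Theorem 4], $R(g)=1$ if $d=p$ and $u\in1+px\mathbb Z_p[[x]]$.
* Fu and Nie [FN], proving a conjecture of [SS], found the radius $S_d(|c|)$ for $x^d+cx^{d+1}$, and $S_d(|c|)^{1/d}$ for $z^d-c$. With $v_0=v_p((d-1)!)/(d-1)$, they assume either that $v_p(c)<v_p(d)+v_0$, or that $d$ is a power of $p$ and $v_p(c)\ne nv_p(d)+v_0$ for all $n\geq1$.
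* Ren [Re] obtained finer information on the coefficients for $x^{p^e}+p^{r+e}x^{p^e+1}$, with $p$ odd and $e\ge2$. He also showed that the radius is unchanged by certain small higher-order terms.

### New results

Fix a primitive $p^2$-th root of unity $\zeta$ and an element $\eta\in K$ with
$$\eta^{p-1}=-p\,\frac{(\zeta-1)^p}{\zeta^p-1}.$$
The fraction is a unit with residue $1$, so $|\eta|=\omega$. For $n\ge1$ put
$$\varepsilon_n(c)=1+d\left(\frac{c}{\eta d^n}\right)^{d-1}.$$

**Theorem 1.** For $c\in K^\times$ define $\mathcal R_d(c)$ as follows.

(a) If $d$ is not a power of $p$, then $\mathcal R_d(c)=S_d(|c|)$.

(b) If $d=p$, then $\mathcal R_d(c)=S_p(\operatorname{dist}(c,p\mathbb Z_p))$.

(c) If $d=p^e$ with $e\ge2$, then $\mathcal R_d(c)=S_d(|c|)$, unless $|\varepsilon_n(c)|<1$ for some (necessarily unique) $n\ge1$. In that case
$$\mathcal R_d(c)=S_d(|c|)\cdot\max\{|\varepsilon_n(c)|,1/p\}^{-1/d^n}.$$

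For $g=x^d+cx^{d+1}$, we have $R(g)=\mathcal R_d(c)$, and this is the radius of convergence of both $\phi$ and $\psi$.

For $f=z^d-c$, we have $R(f)=\mathcal R_d(c)^{1/d}$. The maximal open disc of convergence of both $\Phi$ and $\Psi$ is $\{|z|>1/R(f)\}$, with the single exception of $\Psi=w+1/w$ for $z^2-2$.

Thus, for $d$ a power of $p$, the radius on the circles excluded in [FN] is not a function of $|c|$. For example, if $p=2$, $d=4$ and $v_2(c)=7/3$, then
$$\mathcal R_4(c)=2^{-2/3}\max\left\{\left|1+\frac{c^3}{128\sqrt{-1}}\right|,\frac12\right\}^{-1/4}.$$

Call $\ell\in x\kappa[x]$ *split* if $\ell=y^p-y$ for some $y\in x\kappa[x]$.

**Theorem 2.** Let $g=x^du\ne x^d$ and $R_0=\inf_kS_d(|u_k|)^{1/k}$. Suppose that $u$ converges on a disc of radius greater than $R_0$, for instance on $D(1)$. Then $R_0=|t|$ for some $t\in K$, and
$$\eta^{-1}\sum_{k\ge1,\ n\ge0}u_k\,d^{-n-1}(tx)^{kd^n}$$
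reduces to a polynomial $\ell_g\in x\kappa[x]$. We have $R(g)\ge R_0$, with equality if and only if $\ell_g$ is not split. In that case $R_0$ is the radius of convergence of both $\phi$ and $\psi$.

If $|u_k|\le|u_1|$ for all $k$, then $R_0$ and $\ell_g$ are the same as for $x^d+u_1x^{d+1}$. This contains the stability of the radius proved in [Re].

Every polynomial of degree $d$ is affinely conjugate to a monic one fixing $0$. For a sequence $\lambda=(\lambda_i)_{i\geq0}$ put
$$E_\lambda(x)=\exp\sum_{i\ge0}\lambda_i\frac{x^{p^i}}{p^i}.$$
For $\lambda\in K^e$, extended periodically, let $B(\lambda)$ be the largest $r\le1$ such that $E_\lambda$ converges on $D(r)$.

**Theorem 3.** Let $d=p^e$ and $f=z^d+c_1z^{d-1}+\dots+c_{d-1}z$, with arbitrary $c_N\in K$. Let $\gamma_n$ be the constant term of $\Phi(z)^n$. Then
$$R(f)=\min_{1\le N<d,\ p\nmid N}B(\gamma_N,\gamma_{Np},\dots,\gamma_{Np^{e-1}})^{1/N}.$$
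For $d=p$ this becomes
$$R(f)=\min_{1\le N<p}S_p(\operatorname{dist}(c_N,p\mathbb Z_p))^{1/N}.$$
If $R(f)<1$, then $\{|z|>1/R(f)\}$ is the maximal open disc of convergence of both $\Phi$ and $\Psi$.

Only indices $n<d^2$ occur here. For these, $\gamma_n$ is the constant term at infinity of $(f\circ f)^{n/d^2}$, an explicit polynomial in the $c_N$. Section 5 reduces the evaluation of $B$ to a finite computation.

For $q=p^e$, let $\mathbb Z_q$ be the unramified extension of $\mathbb Z_p$ of degree $e$, with Frobenius automorphism $\sigma$. Let $T_d$ be the Chebyshev polynomial, defined by $T_d(w+w^{-1})=w^d+w^{-d}$.

**Theorem 4.** For a monic $f\in K[z]$ of degree $d$ divisible by $p$, the following are equivalent.

1. $\Psi$ converges on $\{|w|>1\}$.
2. $\Psi$ maps $\{|w|>1\}$ isometrically onto the basin of infinity of $f$.
3. Either $f$ is affinely conjugate to $z^d$ or $\pm T_d$, or $d=q=p^e$ and $f$ is affinely conjugate to
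$$F^{\sigma^{e-1}}\circ\dots\circ F^\sigma\circ F,$$
where $F\in\mathbb Z_q[z]$ is monic of degree $p$ and $F\equiv z^p\pmod p$.

Theorems 1 and 2 come from studying $\log U$. Theorems 3 and 4 come from exact periodicity and vanishing properties of the Grunsky coefficients of $\Psi$.

## 2. Preliminaries

### Norms

Put $\|\sum h_nx^n\|_r=\sup|h_n|r^n$. This is submultiplicative, and continuous in $r$ below the radius of convergence. For $W=1+\sum_{n\ge1}W_nx^n$ put
$$\rho(W)=\inf_{n\ge1}|W_n|^{-1/n}.$$
By the Newton polygon, $D(\rho(W))$ is the largest open disc about $0$ on which $W$ converges and has no zero. We use four standard facts.

* **(N1)** $\rho(W_1W_2)\ge\min\{\rho(W_1),\rho(W_2)\}$, with equality if the two numbers differ. Also $\rho(W^a)\ge\rho(W)$ for $a\in\mathbb Z_p$, with equality for $a\in\mathbb Z_p^\times$.
* **(N2)** $\|W-1\|_r<1$ for $r<\rho(W)$.
* **(N3)** The series $xW$ with $\rho(W)\ge r$ form a group under composition. They are exactly the series $x+\cdots$ that define isometric bijections of $D(r)$. Hence $R(g)=\min\{1,\rho(U)\}=\min\{1,\rho(V)\}$.
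* **(N4)** If $L(0)=0$ and $\|L\|_r\le\omega$, then $\rho(\exp L)\ge r$. Also $\rho(\exp(ax^n))=(\omega/|a|)^{1/n}$.

**Lemma 5.** If $0<R=R(g)<\min\{1,\rho(u)\}$, then each of $U,1/U,V,1/V$ has radius of convergence $R$.

*Proof.* We have $U^d=u\cdot(U\circ g)$ and $V^d=V(x^d)/(u\circ\psi)$. Here $\|g\|_R=R^d<R$ and $\|\psi\|_R=R$. By (N2), each of the four series $W$ satisfies $\|W^d-1\|_R<1$. If $W$ converged on a larger disc, this inequality would persist for some $r>R$. Then $W$ would have no zero on $D(r)$, contradicting $\rho(W)=R$. ∎

### Artin–Hasse coordinates

Say that $(b_M)_{M\ge1}$ is *triangular* in $(a_M)_{M\geq1}$ if
$$b_M=\pm a_M+Q_M(a_1,\dots,a_{M-1}),$$
where $Q_M$ is a polynomial over $\mathbb Z_p$, homogeneous of weight $M$ when $a_j$ has weight $j$. By induction, $(a_M)$ is then triangular in $(b_M)$. Therefore
$$\sup_M|a_M|^{1/M}=\sup_M|b_M|^{1/M}.\tag{1}$$

The Artin–Hasse series $E(x)=\exp\sum_i x^{p^i}/p^i$ lies in $1+x+x^2\mathbb Z_p[[x]]$. So every series $W$ in one or two variables with constant term $1$ factors uniquely as
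$$W=\prod_{\nu\ne0}E(b_\nu\mathbf x^\nu),\qquad b_\nu=b_\nu(W).$$
By induction on the total degree $|\nu|$, the difference $b_\nu-W_\nu$ is a polynomial over $\mathbb Z_p$ in the $W_\mu$ with $0<|\mu|<|\nu|$. It is homogeneous of weight $|\nu|$ when $W_\mu$ has weight $|\mu|$.

If $\log W=\sum l_\nu\mathbf x^\nu$ and the multi-index $\nu$ is not divisible by $p$, taking logarithms gives the Witt vector relations
$$p^il_{p^i\nu}=\sum_{j=0}^ip^j\,b_{p^j\nu}^{\,p^{i-j}}.\tag{2}$$
In one variable, (1) gives $\rho(W)=\inf_M|b_M|^{-1/M}$. If $\log W=\sum\gamma_nx^n/n$ and $p\nmid N$, then (2) and (N1) give
$$\inf_i|b_{Np^i}|^{-1/(Np^i)}=\rho\big(E_{(\gamma_{Np^i})_i}\big)^{1/N}.\tag{3}$$

### A Dwork exponential

Put $\theta(x)=\exp(\eta(x-x^p))$. Following Matsuda [M], consider
$$E(\zeta y)/E(y)=\exp\big((\zeta-1)y+(\zeta^p-1)y^p/p\big)\in\mathcal O[[y]].$$
The substitution $y=\eta x/(\zeta-1)$ turns this into $\theta(x)$. Since $|\eta/(\zeta-1)|=p^{-1/p}$, we get
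$$\rho(\theta)\ge p^{1/p}.\tag{4}$$

The next lemma is classical in the theory of rank one $p$-adic differential equations; see [M, Pu].

**Lemma 6.** Let $L\in xK[[x]]$ converge on a disc of radius greater than $r=|t|$, and suppose $\|L\|_r\le\omega$. Let $\ell$ be the reduction of $L(tx)/\eta$. Then $\rho(\exp L)>r$ if $\ell$ is split, and $\rho(\exp L)=r$ otherwise.

*Proof.* Rescale so that $t=1$. Modulo split polynomials, $\ell=\sum\ell_jx^j$ is congruent to
$$\ell^\flat=\sum_{p\nmid N}\Big(\sum_i\ell_{Np^i}^{1/p^i}\Big)x^N.\tag{5}$$
A nonzero split polynomial has degree divisible by $p$. So $\ell$ is split exactly when $\ell^\flat=0$.

Lift $\ell^\flat$ to $P\in x\mathcal O[x]$ with the same support. Then
$$L=\eta P+\eta(Q-Q^p)+L_1$$
with $Q\in x\mathcal O[x]$ and $\|L_1\|_1<\omega$. For some $s>1$ we have $\|Q\|_s\le p^{1/p}$ and $\|L_1\|_s\le\omega$. Hence $\rho(\theta(Q)\exp L_1)>1$, by (4) and (N4). If $P\ne0$, then (3) and (N4) give $\rho(\exp\eta P)=1$. Now apply (N1). ∎

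We also need a Frobenius-twisted form of [SS, Theorem 4].

**Lemma 7.** Let $h=x^pu$ with $u\in1+px\mathbb Z_q[[x]]$. There is $\chi\in x+x^2\mathbb Z_q[[x]]$ with $h(\chi(x))=\chi^\sigma(x^p)$.

*Proof.* For $W\in1+x\mathbb Z_q[[x]]$, the series $W^pu(xW)-W^\sigma(x^p)$ is divisible by $px$. Adding $bx^n$ to $W$ changes it by $pbx^n+O(x^{n+1})$. So its coefficients can be made zero one after another, with $b\in\mathbb Z_q$. Take $\chi=xW$. ∎

## 3. Proof of Theorem 2

Write $g^n$ for the $n$-th iterate, and set
$$L=\sum_{n\ge0}d^{-n-1}\log u(g^n(x)),\qquad \Lambda=\sum_{n\ge0}d^{-n-1}\big(u(x^{d^n})-1\big).$$
Since $L\circ g=d\cdot L-\log u$, we have $U=\exp L$. Put
$$\tau(r)=\sup_{k\ge1,\,n\ge0}|u_k|\,|d|^{-n-1}r^{kd^n}.$$

**Lemma 8.** If $r<1$ and $\epsilon=\|u-1\|_r\le\omega$, then $\|\Lambda\|_r\le\tau(r)<\infty$ and
$$\|L-\Lambda\|_r\le(\epsilon/\omega)\,\tau(r).$$
In particular, $L$ converges on $D(r)$.

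*Proof.* Let $\epsilon_n=\|u-1\|_{r^{d^n}}\le\epsilon r^{d^n-1}$. Then $\tau(r)=\sup_n|d|^{-n-1}\epsilon_n$ is finite and bounds $\|\Lambda\|_r$.

By induction, $\|g^n/x^{d^n}-1\|_r\le\epsilon$. Thus $h=u(g^n)-1$ satisfies
$$\|h\|_r\le\epsilon_n,\qquad \|h-(u(x^{d^n})-1)\|_r\le\epsilon\epsilon_n.$$
Since $|1/j|\le\omega^{1-j}$, we also have $\|\log(1+h)-h\|_r\le\epsilon_n^2/\omega$. Divide by $d^{n+1}$ and sum over $n$. ∎

Together with (N4), the lemma shows that $R(g)>0$ for every convergent germ.

Now assume the hypotheses of Theorem 2. By definition, $R_0<1$ is the largest $r$ with $\tau(r)\le\omega$. For $r$ slightly greater than $R_0$, the terms defining $\tau(r)$ tend to zero. So the infimum defining $R_0$ is attained, $R_0\in|K^\times|$, and $\ell_g$ is a polynomial.

The terms with $n=0$ give $\|u-1\|_{R_0}\le|d|\omega<\omega$. By continuity and Lemma 8, we have $\rho(u)>R_0$, the series $L$ converges beyond radius $R_0$, and $\|L-\Lambda\|_{R_0}<\omega$. Hence $L(tx)/\eta$ reduces to $\ell_g$. Lemmas 6 and 5 finish the proof. ∎

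## 4. Proof of Theorem 1

For the first family put $X=x$, so that $u=1+cX$. For the second put $X=x^d$, so that $u=(1-cX)^{-1}$. In both cases $\log U=L_c(X)$ is a series in $X$ whose coefficients are polynomials in $c$. Norms and radii in Steps 1–4 refer to $X$. Put
$$\Sigma(X)=\sum_{n\ge0}X^{d^n}/d^{n+1}.$$
Lemma 8 and the bound $\|\Lambda-c\Sigma\|_s\le|c|s\|c\Sigma\|_s$ give
$$\|L_c-c\Sigma\|_s\le\frac{|c|s}{\omega}\,\|c\Sigma\|_s\qquad(s<1,\ |c|s\le\omega).\tag{6}$$
We first prove that
$$\min\{1,\rho(\exp L_c)\}=\mathcal R_d(c).\tag{7}$$

**Step 1: the dominant terms.** Put $\tau_n(s)=|c||d|^{-n-1}s^{d^n}$ and $s_0=S_d(|c|)$. Then $\max_n\tau_n(s_0)=\omega$, and in particular $|c|s_0\le|d|\omega$.

For $s<1$, the ratios $\tau_n/\tau_{n-1}=s^{d^{n-1}(d-1)}/|d|$ strictly decrease with $n$. So the maximum is attained at one index or at two consecutive indices. Let $\ell$ be the reduction of $c\Sigma(tX)/\eta$, where $|t|=s_0$.

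*Claim: $\ell$ is split if and only if $d$ is a power of $p$ and $|\varepsilon_n(c)|<1$ for some $n\ge1$.*

By (5), a nonzero monomial is not split. Suppose the maximum is attained at $n-1$ and $n$, and put $A=c/(\eta d^n)$. Then
$$\ell=\bar\alpha X^{d^{n-1}}+\bar\beta X^{d^n},\qquad\alpha=At^{d^{n-1}},\quad\beta=At^{d^n}/d.$$
By (5), this is split exactly when $d$ is a power of $p$ and $\bar\alpha^d+\bar\beta=0$. Moreover $1+\alpha^d/\beta=\varepsilon_n(c)$.

Conversely, $|\varepsilon_n(c)|<1$ implies $|dA^{d-1}|=1$. Then $s=|A|^{-1/d^{n-1}}<1$ satisfies $\tau_{n-1}(s)=\tau_n(s)=\omega$. These two terms are therefore maximal, and $s=s_0$. This proves the claim.

By (6), $\|L_c-c\Sigma\|_{s_0}<\omega$. Lemma 6 now proves (7) in case (a), and in case (c) when no $|\varepsilon_n(c)|$ is less than $1$.

**Step 2: $d=p^e$, $e\ge2$, and $|\varepsilon_n(c)|<1$.** Here $s_0^{d^{n-1}(d-1)}=|d|$. Put $s_1=p^{1/d^n}s_0$. Then $s_1^{d^n}=p|d|^{d/(d-1)}<1$. At $s=s_1$ we have
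$$\tau_{n-1}=p^{1/d}\omega,\qquad\tau_n=p\omega,\qquad\tau_{n+1}=p^{d-e(d-1)}\omega<\omega.$$
If $n\ge2$, we also have $\tau_{n-2}=p^{1/d^2-e(1-1/d)}\omega<\omega$. The terms further out are smaller still.

Since $|c|s_1\le p^{1/d-e}\omega$, the right side of (6) at $s_1$ is at most $p^{1+1/d-e}\omega<\omega$. With $Z=AX^{d^{n-1}}$, we can therefore write
$$L_c=\eta(Z-Z^d)+\varepsilon_n(c)\frac{c}{d^{n+1}}X^{d^n}+H,\qquad\|H\|_{s_1}<\omega.$$
Now $\|Z\|_{s_1}=p^{1/d}$ and
$$\exp(\eta(Z-Z^d))=\prod_{i=0}^{e-1}\theta(Z^{p^i}).$$
By (4) and (N4), this product and $\exp H$ both have $\rho\ge s_1$. The exponential of the middle term has $\rho=s_0|\varepsilon_n(c)|^{-1/d^n}$.

If $|\varepsilon_n(c)|>1/p$, this last number is less than $s_1$, and (N1) gives (7).

Otherwise $\rho(\exp L_c)\ge s_1$. But $\|pL_c\|_{s_1}=\omega$, and only the monomial $X^{d^n}$ attains this norm. Lemma 6 gives $\rho(\exp pL_c)=s_1$, so $\rho(\exp L_c)\le s_1$ by (N1). Again (7) holds.

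**Step 3: $d=p$.** If $c\in p\mathbb Z_p$, then $\exp L_c$ is integral by Lemma 7 with $q=p$, and (7) holds.

Otherwise choose $c_0\in p\mathbb Z_p$ nearest to $c$. Put $c'=c-c_0$, $s=S_p(|c'|)$ and $C=\max\{|c|,|c_0|\}$. Since $|c'|s\le\omega/p$ and $|c_0|s<1/p\le\omega$, we have $Cs<\omega$.

A polynomial bounded by $M$ on the closed disc of radius $C$ is $(M/C)$-Lipschitz there. Apply this to each coefficient of $L_c-c\Sigma$, viewed as a polynomial in $c$. By (6),
$$\|L_c-L_{c_0}-c'\Sigma\|_s\le\frac{Cs}{\omega}\,\|c'\Sigma\|_s<\omega.$$

Suppose $|\varepsilon_n(c')|<1$ for some $n\ge1$. As $-\eta^{p-1}/p$ has residue $1$, so does $(c'/p^n)^{p-1}$. Then $|c'-jp^n|<|c'|$ for some integer $j$, contrary to the choice of $c_0$.

By the claim in Step 1 and Lemma 6, it follows that $\rho(\exp(L_c-L_{c_0}))=s$. Since $s<1\le\rho(\exp L_{c_0})$, (N1) gives (7).

This step used only (6) and the integrality of $\exp L_{c_0}$. So it also applies to $L_c=c\Sigma$, for which $\exp L_c=E^{c/p}$. We record the result:
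$$\min\{1,\rho(E^a)\}=S_p\big(\operatorname{dist}(a,\mathbb Z_p)/p\big)\qquad(a\in K).\tag{8}$$

**Step 4: radii of convergence when $\mathcal R_d(c)<1$.** In each case above, $|c|\mathcal R_d(c)<1$. So Lemma 5 applies and gives the remaining assertions.

**Step 5: $d=p$ and $0\ne c\in p\mathbb Z_p$.** We must show that the four series converge on no larger disc, apart from the stated exception. For an entire function, let $n(r)$ be its number of zeros in $\{|x|\le r\}$.

*The series $\psi$.* If its radius exceeds $1$, the equation $\psi(x^p)=\psi^p(1+c\psi)$ shows that $\psi$ is entire. Counting zeros gives $p\,n(r^p)=(p+1)n(r)$ for all large $r$. The positive integer $n(r)$ is then divisible by every power of $p$, which is absurd.

*The series $\Psi$.* Write $\Psi(w)=wW(w^{-p})$, so that
$$W(X)^p=cX+W(X^p),\qquad W=1+(c/p)X+\cdots.$$
If the radius of $W$ exceeds $1$, then $W$ is entire and $n(r^p)=n(r)$ for large $r$. Hence $W$ is a polynomial. Let $a>b$ be its two largest exponents. The exponent $(p-1)a+b$ occurs in $W^p$ but not in $W(X^p)$, so it equals $1$. Thus $p=2$ and $W=1+cX/2$, and the equation forces $c=2$.

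*The series $\phi$ and $\Phi$.* Let $(h,\chi)$ be $(g,\phi)$ or $(f,\Phi)$, and suppose $\chi$ converges on a larger disc. Then $\chi\circ h=\chi^p$ holds on the unit circle. This circle is preserved by $h$, and $|h'|\le1/p$ on it.

Let $a$ be a point of period $k$ on the circle, with multiplier $\mu\ne0$. Comparing orders of vanishing in $\chi\circ h^k=\chi^{p^k}$ gives $\chi(a)\ne0$. Comparing the first nonconstant Taylor terms then gives $\mu^j=p^k$ for some $j\ge1$. Since $|\mu|\le p^{-k}$, we must have $\mu=p^k$.

By Hensel's lemma, $h$ has $p-1$ fixed points $a\in\mathbb Z_p^\times$.

* For $f$, the multiplier is $pa^{p-1}$. So $a^{p-1}=1$ and $c=a^p-a=0$, a contradiction.
* For $g$, the multiplier is $p+ca^p\ne p$, so each such $a$ is critical. As $g$ has only one nonzero critical point, this forces $p=2$, $a=3$ and $c=-2/9$. But then $3(1\pm\sqrt5)/2$ is a $2$-cycle on the unit circle with multiplier $36\ne4$, again a contradiction. ∎

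## 5. The function $B$

Let $q=p^e$ and $\lambda\in K^e$. The logarithmic derivative of $E_\lambda$ converges on $D(1)$, so $E_\lambda$ has no zero in $D(B(\lambda))$. Thus $B(\lambda)=\min\{1,\rho(E_\lambda)\}$. For $e=1$ it is given by (8).

**Proposition 9.** Let $\delta=\min_{\alpha\in\mathbb Z_q}\max_i|\lambda_i-\sigma^i\alpha|$. Then
$$S_p(\delta/p)\le B(\lambda)\le S_p(\delta/p)^{1/p^{e-1}}.$$
In particular, $B(\lambda)=1$ if and only if $\lambda=(\sigma^i\alpha)_i$ for some $\alpha\in\mathbb Z_q$.

*Proof.* Let $\xi$ be a primitive $(q-1)$-th root of unity. Write $\alpha\in\mathbb Z_q$ as $\sum_{j=0}^{e-1}n_j\xi^j$ with $n_j\in\mathbb Z_p$. Then $E_{(\sigma^i\alpha)}=\prod_jE(\xi^jx)^{n_j}$ is integral. Subtracting the nearest such sequence from $\lambda$ and applying (N4) gives the lower bound.

Replacing $x$ by $\xi^jx$ shows that $(\xi^{jp^i}\lambda_i)_i$ has the same value of $B$ as $\lambda$. The shifted sequence $\lambda'=(\lambda_{i+1})_i$ satisfies
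$$E_{\lambda'}(x^p)=\prod_{\beta^p=1}E_\lambda(\beta x),$$
so $B(\lambda')\ge B(\lambda)^p$. The sum of the $e$ shifts of $(\xi^{jp^i}\lambda_i)_i$ is the constant sequence with value $t_j=\sum_{i=0}^{e-1}\xi^{jp^i}\lambda_i$. By (N1) and (8),
$$S_p\big(\operatorname{dist}(t_j,\mathbb Z_p)/p\big)\ge B(\lambda)^{p^{e-1}}.$$

The map $\lambda\mapsto(t_0,\dots,t_{e-1})$ is an isometry of $K^e$, since its Vandermonde matrix lies in $\mathrm{GL}_e(\mathcal O)$. It maps $\{(\sigma^i\alpha)_i\}$ onto $\mathbb Z_p^e$, since the trace pairing on $\mathbb Z_q$ is perfect. So $\operatorname{dist}(t_j,\mathbb Z_p)=\delta$ for some $j$, which gives the upper bound. ∎

If $\delta>0$, choose $I$ so large that
$$\inf_{i>I}\big(\omega p^{-i}/\max_j|\lambda_j|\big)^{1/p^i}>S_p(\delta/p)^{1/p^{e-1}}.$$
By (N1) and (N4), $B(\lambda)$ is then the radius of convergence of $\exp\sum_{i\le I}\lambda_ix^{p^i}/p^i$. For the exponential of a polynomial, a finite formula for the radius is given in [Ri].

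## 6. Proof of Theorem 3

Let $f$ be monic of degree $d$ with $f(0)=0$. For now $d$ need not be a power of $p$. Write
$$\Psi(w)=wY(1/w),\qquad Y=1/V=1+\sum_{M\ge1}a_Mx^M.$$
Substituting $z=\Psi(w)$ in the residue of $\Phi(z)^n\,dz/z$ shows that
$$\log V=\sum_{n\ge1}\gamma_nx^n/n.$$
With $x=1/z$ and $y=1/w$, put
$$G(x,y)=\frac{\Psi(z)-\Psi(w)}{z-w}=1-\sum_{i,j\ge1}a_{i+j}x^iy^j,\qquad\log G=\sum_{i,j\ge1}h_{i,j}x^iy^j.$$
Up to sign, the $h_{i,j}=h_{j,i}$ are the classical Grunsky coefficients. The $\gamma_n$ are the values at $0$ of the Faber polynomials; for their interpretation as ghost components of Witt vectors, see [FM].

**Lemma 10.** We have $\gamma_{dn}=\gamma_n$ and $h_{di,dj}=h_{i,j}/d$. If some power of $d$ divides exactly one of $i,j$, then $h_{i,j}=0$.

*Proof.* The series $\Psi(\xi w)$, for $\xi^d=1$, are $d$ distinct roots of $f(Z)-\Psi(w^d)$. Hence
$$\prod_{\xi^d=1}(Z-\Psi(\xi w))=f(Z)-\Psi(w^d).$$
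Setting $Z=0$ gives $\prod_\xi Y(\xi x)=Y(x^d)$, which says that $\gamma_{dn}=\gamma_n$.

Setting $Z=\Psi(z)$ and dividing by $z^d-w^d$ gives $\prod_\xi G(x,\xi y)=G(x^d,y^d)$. Taking logarithms,
$$d\sum_{i,j:\ d\mid j}h_{i,j}x^iy^j=\sum_{i,j}h_{i,j}x^{di}y^{dj}.$$
So $h_{di,dj}=h_{i,j}/d$, and $h_{i,j}=0$ when $d\mid j$ and $d\nmid i$. The last assertion follows by symmetry, after removing common factors of $d$. ∎

**The general formula.** Let $d=p^e$. For $M=Np^i$ with $p\nmid N$, define
$$\beta_M=\begin{cases}b_M(V)&\text{if }N<d,\\ b_{p^i(d,\,N-d)}(G)&\text{if }N>d.\end{cases}$$
In both cases $\beta_M+a_M$ is a polynomial over $\mathbb Z_p$ in $a_1,\dots,a_{M-1}$, homogeneous of weight $M$. So $(\beta_M)$ is triangular in $(a_M)$, and (1) gives
$$\rho(V)=\rho(Y)=\inf_M|\beta_M|^{-1/M}.$$

Suppose $N>d$. The power $d^{1+\lfloor i/e\rfloor}$ divides $p^id$ but not $p^i(N-d)$. By Lemma 10, $h_{p^i(d,N-d)}=0$ for all $i$. By (2), $\beta_{Np^i}=0$ for all $i$.

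So only the indices with $N<d$ contribute. For each such $N$, the sequence $(\gamma_{Np^i})_i$ has period $e$ by Lemma 10. The formula now follows from (3).

**The discs of convergence.** Suppose $R=R(f)<1$. From $g=\psi(\phi^d)$ we get $u=U^d\,V(\phi^d)$, where $\|V(\phi^d)-1\|_R<1$. Hence $\rho(u)\ge R$.

Recall that $1/u=1+\sum_{N<d}c_Nx^N$. If $\rho(u)=R$, then $R=|t|$ for some $t\in K$. The reduction of $1/u(tx)$ is then a nonconstant polynomial of degree less than $d$ that is a $d$-th power in $\kappa[[x]]$. This is impossible for $d=p^e$. So $\rho(u)>R$, and Lemma 5 applies.

**The case $d=p$.** For $N<p$, the number $\gamma_N$ is the coefficient of $x^N$ in $(1+\sum_jc_jx^j)^{N/p}$. Since $p^i\binom{N/p}{i}\in\mathbb Z_p$ for $i<p$, the finite sequence $(\gamma_N/N)_{N<p}$ is triangular in $(c_N/p)_{N<p}$.

Fix $0<r<1$. By (8), the set $A_N=\{a\in K:B(a)\ge r^N\}$ is the $\mathbb Z_p$-module
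$$A_N=\{a:\operatorname{dist}(a,\mathbb Z_p)\le\delta_N\},\qquad\delta_N=\min_{n\ge0}\omega p^{-n}r^{-Np^n}.$$
Each of $\delta_N$, $\delta_{N'}$ and $\delta_N\delta_{N'}$ is at most $\delta_{N+N'}$. Hence $A_NA_{N'}\subset A_{N+N'}$.

By triangularity, $\gamma_N\in A_N$ for all $N<p$ if and only if $c_N/p\in A_N$ for all $N<p$. As $r$ was arbitrary, $R(f)=\min_NB(c_N/p)^{1/N}$. Now apply (8). ∎

## 7. Proof of Theorem 4

We need a lemma on zeros of ghost components and a theorem on decompositions of iterates.

**Lemma 11.** Let $b_j\in\mathcal O$ and $\lambda_t=\sum_{j=0}^tp^jb_j^{p^{t-j}}$. If $n$ of the numbers $\lambda_0,\dots,\lambda_{t-1}$ vanish, then $|\lambda_t|\le p^{-n}$.

*Proof.* We may assume some $b_j$ is nonzero. Let $t_0$ be the first such index, so that $\lambda_t=0$ for $t<t_0$.

The $j$-th term of $\lambda_t$ has absolute value $p^{-j}r_j^{p^t}$, where $r_j=|b_j|^{1/p^j}\le1$. For $t\ge t_0$, let $J(t)$ and $J'(t)$ be the least and greatest indices of a term of maximal absolute value.

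If $j<J'(t)$, then $r_j<r_{J'(t)}$. So in $\lambda_{t+1}$ the $j$-th term is strictly smaller than the $J'(t)$-th. Therefore $J(t+1)\ge J'(t)\ge J(t)$. If $\lambda_t=0$, the maximum is attained at least twice, and the second inequality is strict.

Since $J(t_0)=t_0$, induction shows that $J(t)$ is at least the number of zeros among $\lambda_0,\dots,\lambda_{t-1}$. Finally, $|\lambda_t|\le p^{-J(t)}$. ∎

**Theorem (Zieve–Müller [ZM, Theorem 1.4]; see also [Pa]).** *Let $f\in\mathbb C[z]$ have degree $d\ge2$, and suppose $f$ is not affinely conjugate to $z^d$ or $\pm T_d$. If the iterate $f^n$ equals $A\circ P$ for polynomials $A,P$, and $n>\log_2(d+2)$, then $A=f\circ C$ or $P=C\circ f$ for some polynomial $C$.*

This also holds over $K$, which is isomorphic to $\mathbb C$ as a field.

Conjugating $f$ by $az+b$ with $a^{d-1}=1$ replaces $\Psi(w)$ by $a\Psi(w/a)+b$. So all three conditions of Theorem 4 are invariant under affine conjugacy of monic polynomials.

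**Condition 3 implies condition 1.** For $z^d$ we have $\Psi=w$. If $b^{d-1}=\pm1$, the monic polynomial $\pm b^{-1}T_d(bz)$ has $\Psi=w+b^{-2}w^{-1}$.

In the remaining case, apply Lemma 7 to $1/F(1/x)$. It gives a series $\Psi=w+\cdots$ over $\mathbb Z_q$ with
$$F(\Psi(w))=\Psi^\sigma(w^p).\tag{9}$$
Applying powers of $\sigma$ and composing yields
$$(F^{\sigma^{e-1}}\circ\dots\circ F)(\Psi(w))=\Psi(w^q).\tag{10}$$
So this integral series is the inverse Böttcher coordinate.

**Conditions 1 and 2 are equivalent.** Assume condition 1 and normalize so that $f(0)=0$. If $\Psi(w)=0$ with $|w|>1$, then $\Psi(w^{d^n})=0$ for all $n$. This is impossible, since $\Psi(w)/w\to1$ at infinity. So $\rho(Y)\ge1$.

Hence $\Psi$, $\Phi$, $G$ and $f=\Psi(\Phi^d)$ all have coefficients in $\mathcal O$. The basin of infinity is then $\{|z|>1\}$, and condition 2 follows. The converse is trivial.

It remains to deduce condition 3 from this integrality. Note that all $b_M(V)$ and $b_\nu(G)$ lie in $\mathcal O$. Write $d=qm$ with $q=p^e$ and $p\nmid m$.

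**The case $m=1$.** For $N$ and $\nu$ not divisible by $p$, consider the sequences $(\gamma_{Np^i})_i$ and $(p^ih_{p^i\nu})_i$. They have period $e$ by Lemma 10, and they have $B=1$ by (2) and (3). By Proposition 9, each has the form $(\sigma^i\alpha)_i$ with $\alpha\in\mathbb Z_q$.

It follows that $\Psi$ has coefficients in $\mathbb Z_q[1/p]\cap\mathcal O=\mathbb Z_q$, and that
$$p\,h_{pi,pj}=\sigma(h_{i,j})\quad\text{for all }i,j.$$
If $p\mid j$ and $p\nmid i$, then $d$ divides exactly one of $p^{e-1}i$ and $p^{e-1}j$. Lemma 10 and the last identity then give $h_{i,j}=0$.

Consequently $\prod_{\xi^p=1}G(x,\xi y)=G^\sigma(x^p,y^p)$, that is,
$$\prod_{\xi^p=1}\big(\Psi(z)-\Psi(\xi w)\big)=\Psi^\sigma(z^p)-\Psi^\sigma(w^p).$$
Let $F(Z)$ be the coefficient of $w^0$ in $\prod_{\xi^p=1}(Z-\Psi(\xi w))+\Psi^\sigma(w^p)$. It is monic of degree $p$ over $\mathbb Z_q$ and satisfies (9). Since $\Psi^\sigma(w^p)\equiv\Psi(w)^p\pmod p$, we get $F\equiv Z^p\pmod p$. By (10), $f=F^{\sigma^{e-1}}\circ\dots\circ F$.

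**The case $m>1$.** We first show that
$$h_{i,j}=0\quad\text{whenever }v_p(i)<v_p(j).\tag{11}$$
Write $(i,j)=p^k\nu$ with $\nu=(i_0,j_0)$, $p\nmid i_0$ and $p\mid j_0$. Fix $n\ge1$ and put $\lambda_t=p^th_{p^tm^n\nu}$. By (2), Lemma 11 applies to this sequence.

For $1\le s\le n$ and $t=se-1$, the power $d^s$ divides $p^tm^nj_0$ but not $p^tm^ni_0$. So $\lambda_t=0$ for these $n$ values of $t$. By Lemmas 10 and 11,
$$|p^km^{-n}h_{i,j}|=|\lambda_{ne+k}|\le p^{-n}.$$
Letting $n\to\infty$ proves (11).

Now fix $n>\log_2(d+2)$ and put $Q=q^n$. By (11), the series
$$\prod_{\xi^Q=1}\big(\Psi(z)-\Psi(\xi w)\big)=(z^Q-w^Q)\prod_{\xi^Q=1}G(x,\xi y)$$
involves $z$ only through powers of $z^Q$. Let $P(Z)$ be the coefficient of $w^0$ in $\prod_{\xi^Q=1}(Z-\Psi(\xi w))$. Then $P$ is monic of degree $Q$, and $P(\Psi(z))\in K((z^{-Q}))$.

Any nonzero polynomial $H$ with $H(\Psi(z))\in K((z^{-Q}))$ has degree divisible by $Q$. Subtracting a multiple of a power of $P$ and inducting on the degree shows that $H\in K[P]$.

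This applies to the iterate $H=f^n$, since $f^n(\Psi(z))=\Psi(z^{d^n})$. So $f^n=A\circ P$ with $\deg A=m^n$ and $\deg P=q^n$. Neither degree is divisible by $d$. By the Zieve–Müller theorem, $f$ is affinely conjugate to $z^d$ or $\pm T_d$. ∎
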